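\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm,tikz}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\P{\mathcal P}
\def\vp{\varphi}
\def\bu{{\bm u}}
\def\bv{{\bm v}}
\def\bw{{\bm w}}
\def\dN{{\uparrow}}
\def\dS{{\downarrow}}
\def\dE{{\rightarrow}}
\def\dW{{\leftarrow}}
\def\dNE{{\nearrow}}
\def\dNW{{\nwarrow}}
\def\dSE{{\searrow}}
\def\dSW{{\swarrow}}

\begin{document}

\title[Cut points of GSCs and the seventh Hata graph]{On the optimal level for detecting cut points of\\ generalized Sierpi\'nski carpets}
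\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80; Secondary 54F15, 05C40}
\keywords{Generalized Sierpi\'nski carpets, fractal squares, cut points, Hata graphs.}

\begin{abstract}
Ruan, Wang and Xiao proved that the existence of cut points of a non-fragile connected generalized Sierpi\'nski carpet (GSC) can be read off from its $M$-th Hata graph, where $M=3^8+3$. We show that the smallest constant with this property is $M=7$. More precisely, a connected GSC, fragile or not, has a cut point if and only if its seventh Hata graph has a long tail. We also construct, in every base $N\geq 12$, a connected GSC without cut points whose Hata graphs have long tails up to the sixth.
\end{abstract}

\maketitle

\section{Introduction}

Cut points are among the simplest invariants that tell two connected fractals apart. Here a point $x$ of a connected space $X$ is a \emph{cut point} if its removal disconnects $X$. By a theorem of Whyburn~\cite{Why58}, the absence of local cut points singles out the standard Sierpi\'nski carpet among one-dimensional locally connected planar continua, and by a theorem of Hata~\cite{Hat85}, connected self-similar sets are locally connected. It is therefore natural to look for tests that detect cut points from the data defining a self-similar set.

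Several such tests are known. Bandt and Retta~\cite{BR92} gave a sufficient condition for a finitely ramified fractal to have no cut points. Loridant, Luo, Sellami and Thuswaldner~\cite{LLST16} used Hata graphs to exhibit cut points of self-affine tiles, and Akiyama, Loridant and Thuswaldner~\cite{ALT21} treated planar tiles with collinear digit sets. For generalized Sierpi\'nski carpets, necessary and sufficient conditions were obtained by Dai, Luo, Ruan, Wang and Xiao~\cite{DLRWX} and by Ruan, Wang and Xiao~\cite{RWX}. These sets are also called fractal squares; see Luo and Rao~\cite{LR25} for a survey of their topology.

Fix an integer $N\geq 2$ and a set of digits $\D\subset\{0,1,\ldots,N-1\}^2$ with $1<|\D|<N^2$. The \emph{generalized Sierpi\'nski carpet} (GSC) $F=F(N,\D)$ is the non-empty compact set determined by
\[
    F=\bigcup_{i\in\D}\vp_i(F),\qquad \vp_i(x)=\frac{x+i}{N}.
\]
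We use the following notation.
\begin{enumerate}
    \item $\D^n$ is the set of words of length $n$ over $\D$, and $\D^0$ consists of the empty word. Concatenation of words, or of sets of words, is written as juxtaposition.
    \item For $\bw=i_1\cdots i_n$ we put $\vp_\bw=\vp_{i_1}\circ\cdots\circ\vp_{i_n}$ and call $\vp_\bw(F)$ a level-$n$ \emph{cell}.
    \item The $n$-th \emph{Hata graph} $\Gamma_n$ has vertex set $\D^n$, two distinct words being adjacent when their cells meet. If $F$ is connected, so is every $\Gamma_n$.
    \item $G-\{v\}$ is the graph obtained from $G$ by removing the vertex $v$. If it is disconnected, $v$ is a \emph{cut vertex} of $G$.
\end{enumerate}

\begin{definition}[\cite{DLRWX,RWX}]
For a finite connected graph $G$, let $\chi(G)$ be the maximum, over all cut vertices $v$, of the number of vertices in the second largest component of $G-\{v\}$. Put $\chi(G)=0$ if there is no cut vertex. The graph $\Gamma_n$ has a \emph{long tail} if $\chi(\Gamma_n)\geq|\D|^{n-1}-1$.
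\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{DLRWX}}]\label{thm:alllevels}
A connected GSC has a cut point if and only if $\Gamma_n$ has a long tail for every $n\geq 2$.
\end{theorem}

A connected GSC is \emph{fragile} if its level-$1$ cells can be split into two families whose unions have exactly one common point. That point is then a cut point. For non-fragile connected GSCs, the main theorem of~\cite{RWX} reduces the above infinite test to a single graph: $F$ has a cut point if and only if $\chi(\Gamma_M)\geq|\D|^{M-1}$, where $M=3^8+3=6564$. For arbitrary connected GSCs, it is noted in~\cite{DLRWX} that the levels $n\leq 3^8+4$ suffice in Theorem~\ref{thm:alllevels}. In the other direction, \cite[Example 1.7]{DLRWX} shows that $M=2$ does not work. To our knowledge these are the best bounds in the literature. In this paper we determine the optimal constant.

\begin{theorem}\label{thm:main}
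A connected GSC $F=F(N,\D)$ has a cut point if and only if
\[
    \chi(\Gamma_7)\geq|\D|^{6}-1.
\]
If $F$ is non-fragile, this is also equivalent to $\chi(\Gamma_7)\geq|\D|^6$.
\end{theorem}

Neither statement remains true at a lower level.

\begin{theorem}\label{thm:sharp}
For every $N\geq 12$ there is a non-fragile connected GSC $F(N,\D)$ which has no cut points and satisfies $\chi(\Gamma_n)\geq|\D|^{n-1}$ for all $2\leq n\leq 6$.
\end{theorem}
\begin{proof}
Such a carpet is constructed in Example~\ref{exa:sharp}.
\end{proof}

Our starting point is an idea from~\cite[Section 5]{RWX}: follow a cut vertex through all levels, and record at each level which of the eight surrounding positions lie on which side of the cut. In~\cite{RWX} the pigeonhole principle is applied to these records, which explains the term $3^8$. We attach to each record a number, its \emph{depth}, which measures for how many further levels the cut can be continued. Along a longest cut the depth drops by exactly one at each level, so it suffices to count the values it can take. In the hardest case these values are carried by non-crossing diagonals of an octagon, and there are at most five of those. The example in Theorem~\ref{thm:sharp} realizes five such diagonals.

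The paper is arranged as follows. Section~2 lists the results we quote from~\cite{DLRWX,RWX}. Section~3 contains some geometric observations on Hata graphs, and Section~4 introduces the depth. Theorem~\ref{thm:main} is proved in Section~5, except for one proposition whose proof occupies Section~6. Section~7 gives the example.

\section{Preliminary results}

Throughout, $F=F(N,\D)$ is a connected GSC. Statements from~\cite{DLRWX,RWX} are numbered as in the arXiv versions.

\begin{definition}[{\cite[Definition 4.1]{RWX}}]
A vertex $\bw=i_1\cdots i_n$ of $\Gamma_n$ is an \emph{essential cut vertex} if, for some $i,j\in\D\setminus\{i_1\}$, the sets $i\D^{n-1}$ and $j\D^{n-1}$ lie in different components of $\Gamma_n-\{\bw\}$.
\end{definition}

\begin{lemma}[{\cite[Theorem 1.11]{DLRWX}, \cite[Lemma 4.4]{RWX}}]\label{lem:essential}
Let $F$ be non-fragile. For $n\geq 2$, the graph $\Gamma_n$ has an essential cut vertex if and only if $\chi(\Gamma_n)\geq|\D|^{n-1}$. The set $F$ has a cut point if and only if this holds for every $n\geq 2$.
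\end{lemma}

\begin{lemma}[{\cite[Proposition 3.2]{DLRWX}}]\label{lem:fragile}
If, for some $k\geq 1$, the level-$k$ cells can be split into two families whose unions have exactly one common point, then $F$ is fragile.
\end{lemma}

\begin{lemma}[{\cite[Proposition 3.7]{DLRWX}}]\label{lem:onepair}
Let $i,j\in\D$ be distinct and let $m\geq 1$. If $\Gamma_{m+1}$ has exactly one edge between $i\D^m$ and $j\D^m$, then $\vp_i(F)\cap\vp_j(F)$ is a singleton.
\end{lemma}

\begin{lemma}[{\cite[Lemma 3.9]{DLRWX}}]\label{lem:corner}
Let $i,i'\in\D$ be distinct and let $j\in\D\cap\{0,N-1\}^2$. If $\vp_{i'}(F)$ meets $\vp_{ij}(F)$, then $\vp_i(\frac{j}{N-1})\in\vp_i(F)\cap\vp_{i'}(F)$.
\end{lemma}

\section{Basic observations on Hata graphs}

From now on $F$ is assumed to be non-fragile unless stated otherwise. We identify a word $\bw=i_1\cdots i_m$ with the lattice point $\sum_{k=1}^m N^{m-k}i_k$ of the square $Q_m=[0,N^m-1]^2$, so that $\vp_\bw(F)=N^{-m}(F+\bw)$. Let
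\[
    \P=\{t\in\Z^2\setminus\{0\}: F\cap(F+t)\neq\varnothing\}
\]
be the usual set of neighbor translations. Two vertices of $\Gamma_m$ are adjacent exactly when their difference lies in $\P$. The elements of $\P$ are among the eight non-zero vectors of $\{-1,0,1\}^2$. We call these vectors \emph{directions}, denote them by arrows, and give them their natural cyclic order. The directions $\dN,\dE,\dS,\dW$ are \emph{axial}, and $\dNE,\dSE,\dSW,\dNW$ are \emph{oblique}.

Clearly $\P=-\P\neq\varnothing$. An oblique direction $t$ belongs to $\P$ if and only if $F$ contains the two corresponding opposite corners of $[0,1]^2$, and then $F\cap(F+t)$ is a singleton. If all oblique directions belong to $\P$, then $F$ contains all four corners and $|\P|=8$. If $|\P|=2$, then the digits are collinear, so $F$ is a line segment, which is fragile. Hence $|\P|\in\{4,6,8\}$.

For $t\in\P$, $A\subset\P$ and $m\geq 0$, define the sets of \emph{exits}
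\[
    E_t^m=\{\bu\in\D^m:\vp_\bu(F)\cap(F+t)\neq\varnothing\},\qquad E_A^m=\bigcup_{t\in A}E_t^m.
\]
We omit the superscript when $m=1$. The following facts are immediate from the definitions and will be used without further comment.
\begin{enumerate}
    \item $E_t^m$ is non-empty and lies on the side (for axial $t$) or at the corner (for oblique $t$) of $Q_m$ in direction $t$.
    \item For $\bv\in\D^k$, the \emph{block} $\bv\D^m$ spans a copy of $\Gamma_m$ in $\Gamma_{k+m}$, and in particular is connected. It meets $E_t^{k+m}$ if and only if $\bv\in E_t^k$.
    \item Two distinct blocks $\bv\D^m$ and $\bv'\D^m$ are joined by an edge if and only if $t=\bv'-\bv\in\P$. In that case, the vertices of $\bv\D^m$ with a neighbor in $\bv'\D^m$ are those of $\bv E_t^m$.
\end{enumerate}

Suppose that $\P=\{\dN,\dE,\dS,\dW\}$. A word $\bu$ lies in $E_t^m$ if and only if $\bu'+N^mt-\bu\in\P$ for some $\bu'\in\D^m$. This vector has positive inner product with $t$, so it must equal $t$. Thus, in this case,
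\begin{equation}\label{eq:product}
    E_t=\{i\in\D: i-(N-1)t\in\D\},\qquad E_t^m=\{i_1\cdots i_m: i_1,\ldots,i_m\in E_t\}.
\end{equation}

The next lemma is the only place where we need plane topology.

\begin{lemma}\label{lem:planar}
Let $\bu\in\D^m$, let $s,t\in\P$ be distinct, and let $C$ be a component of $\Gamma_m-\{\bu\}$ meeting both $E_s^m$ and $E_t^m$. Then one of the two open arcs of directions between $s$ and $t$ has the property that $E_r^m\subset C$ for every $r\in\P$ on it.
\end{lemma}
\begin{proof}
Otherwise there are $r,r'\in\P$, one on each arc, and vertices $x_r\in E_r^m\setminus C$ and $x_{r'}\in E_{r'}^m\setminus C$. Every component of $\Gamma_m-\{\bu\}$ contains a neighbor of $\bu$, so $\D^m\setminus C$ is connected. Join $x_r$ to $x_{r'}$ by a path outside $C$, and join some $x_s\in E_s^m$ to some $x_t\in E_t^m$ by a path in $C$. Draw both paths in $Q_m$ with straight edges. Their endpoints occur on $\partial Q_m$ in the cyclic order $x_s,x_r,x_t,x_{r'}$, so the two drawings intersect.

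The paths have no common vertex, so they must use the two diagonals of some unit lattice square. Then $|\P|=8$, and the four vertices of that square are pairwise adjacent. Hence two different vertices outside $C$ have neighbors in $C$. This is impossible, since $\bu$ is the only such vertex.
\end{proof}

The following lemma reconciles the two thresholds in Theorem~\ref{thm:main}. A step of this kind also occurs in the proof of \cite[Theorem 1.5]{DLRWX}; we give a proof for completeness.

\begin{lemma}\label{lem:threshold}
If $n\geq 3$ and $\Gamma_n$ has a long tail, then $\Gamma_n$ has an essential cut vertex.
\end{lemma}
\begin{proof}
Let $i\bu$, with $i\in\D$, attain $\chi(\Gamma_n)$, and suppose it is not essential. All blocks $i'\D^{n-1}$ with $i'\neq i$ then lie in one component of $\Gamma_n-\{i\bu\}$. Some other component has at least $|\D|^{n-1}-1$ vertices, so it equals $i\D^{n-1}\setminus\{i\bu\}$. Therefore $E_t^{n-1}=\{\bu\}$ for every $t$ in $A=\{t\in\P:i+t\in\D\}$. If $\bu$ begins with the digits $j,j'$, then $E_t=\{j\}$ and $E_t^2=\{jj'\}$ for $t\in A$.

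We claim that $K_t=F\cap(F+t)$ is a singleton for $t\in A$. This is clear for oblique $t$, so by symmetry let $t=\dE$. Splitting $F+t$ into translated level-$1$ cells, we get
\[
    K_\dE=\vp_j(F)\cap(F+t)=\vp_j(K),
\]
where $K$ is the union of some of the sets $K_\dE$, $K_\dNE\subset\{(1,1)\}$ and $K_\dSE\subset\{(1,0)\}$. The only level-$1$ cell meeting $K$ is $\vp_{j'}(F)$, so $K$ contains at most one corner of $[0,1]^2$. If $K_\dE$ does not occur in the union, the claim follows. If it does occur, then $j'=j$, and a corner in $K$ can only be the fixed point $x$ of $\vp_j$. Thus $K_\dE\subset\vp_j(K_\dE)\cup\{x\}$, which forces $K_\dE=\{x\}$.

So $\vp_i(F)\cap\vp_{i+t}(F)$ is a singleton for each $t\in A$. If $|A|\geq 2$, then $j$ is a corner of $Q_1$, and these singletons coincide by Lemma~\ref{lem:corner}. In every case $\vp_i(F)$ meets the union of the other level-$1$ cells in exactly one point, contrary to non-fragility.
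\end{proof}

\section{Essential cuts and their depths}

\begin{definition}
A \emph{configuration} is an unordered pair $(A\,|\,B)$ of disjoint non-empty subsets of $\P$, called its \emph{sides}. A configuration $(A'\,|\,B')$ with $A\subset A'$ and $B\subset B'$ is an \emph{extension} of $(A\,|\,B)$.

Given $\bu\in\D^m$, two directions $s,t\in\P$ are \emph{linked} if some component of $\Gamma_m-\{\bu\}$ meets both $E_s^m$ and $E_t^m$. We say that $\bu$ \emph{separates} $(A\,|\,B)$ if no element of $A$ is linked to an element of $B$. The \emph{depth} $d(c)\in\{0,1,\ldots,\infty\}$ of a configuration $c$ is the supremum of the lengths of the words that separate it.
\end{definition}

The empty word separates every configuration, and passing to an extension cannot increase the depth. We omit the braces when listing the elements of a side.

\begin{definition}
A \emph{cut} of level $k\geq 1$ is a triple $(\bw;X,Y)$ such that $\D^k$ is the disjoint union of $\{\bw\}$ and the non-empty sets $X,Y$, and no edge of $\Gamma_k$ joins $X$ to $Y$. Its configuration is
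\[
    \big(\{t\in\P:\bw+t\in X\}\ \big|\ \{t\in\P:\bw+t\in Y\}\big).
\]
The cut is \emph{essential} if each of $X$ and $Y$ contains a block $j\D^{k-1}$ with $j\in\D$. The \emph{height} $h$ of $F$ is the supremum of the levels of essential cuts, with $h=0$ if there are none.
\end{definition}

Since each component of $\Gamma_k-\{\bw\}$ contains a neighbor of $\bw$, both sides of this configuration are non-empty, and the sets $X\cup\{\bw\}$ and $Y\cup\{\bw\}$ are connected. There is an essential cut of level $k$ if and only if $\Gamma_k$ has an essential cut vertex.

\begin{lemma}\label{lem:concat}
Let $\bv\in\D^k$ with $k\geq 1$, and let $\bu\in\D^m$.
\begin{enumerate}
    \item If $\bu$ separates the configuration of an essential cut $(\bv;X,Y)$, then there is an essential cut $(\bv\bu;X',Y')$ with $X\D^m\subset X'$ and $Y\D^m\subset Y'$.
    \item Given an essential cut $(\bv\bu;X',Y')$, there is a unique cut $(\bv;X,Y)$ with $X\D^m\subset X'$ and $Y\D^m\subset Y'$. It is essential, and $\bu$ separates its configuration.
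\end{enumerate}
\end{lemma}

We call the cut in (2) the level-$k$ \emph{truncation} of $(\bv\bu;X',Y')$.

\begin{proof}
(1) Let $(A\,|\,B)$ be the configuration, with $A$ corresponding to $X$. Let $U$ be the union of the components of $\Gamma_m-\{\bu\}$ that meet $E_A^m$, and let $V$ be the union of the others. Then $U$ misses $E_B^m$ and $V$ misses $E_A^m$. So no edge joins $X'=X\D^m\cup\bv U$ to $Y'=Y\D^m\cup\bv V$.

(2) Each block $\bv'\D^m$ with $\bv'\neq\bv$ is connected, and hence lies in $X'$ or in $Y'$. This defines $X$ and $Y$, and they clearly give an essential cut. Let $(A\,|\,B)$ be its configuration. A path from $E_A^m$ to $E_B^m$ avoiding $\bu$ would yield a path from $X\D^m$ to $Y\D^m$ avoiding $\bv\bu$, and there is no such path.
\end{proof}

It follows that
\begin{equation}\label{eq:upper}
    k+d(c)\leq h\quad\text{for the configuration $c$ of any essential cut of level $k$,}
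\end{equation}
and that, if $h\geq 1$,
\begin{equation}\label{eq:height}
    h=1+\max\{d(c): c\text{ is the configuration of a cut of level }1\}.
\end{equation}
Moreover, essential cuts exist at every finite level $1\leq k\leq h$. By Lemma~\ref{lem:essential}, \emph{$F$ has a cut point if and only if $h=\infty$.}

\begin{lemma}\label{lem:adapted}
Assume that $|E_t|\geq 2$ for all $t\in\P$. Let $m\geq 1$ and let $\bu\in\D^m$ separate $(A\,|\,B)$. Then there is an essential cut $(\bu;X,Y)$ with $E_A^m\subset X\cup\{\bu\}$ and $E_B^m\subset Y\cup\{\bu\}$. Its level-$1$ truncation $(i;X_1,Y_1)$ satisfies $E_A\subset X_1\cup\{i\}$ and $E_B\subset Y_1\cup\{i\}$.
\end{lemma}
\begin{proof}
Let $X$ be the union of the components of $\Gamma_m-\{\bu\}$ that meet $E_A^m$, let $Y$ be the union of the others, and let $i$ be the first digit of $\bu$. For $j\in E_A\setminus\{i\}$ the block $j\D^{m-1}$ is connected, avoids $\bu$ and meets $E_A^m$, so it lies in $X$. Likewise $j\D^{m-1}\subset Y$ for $j\in E_B\setminus\{i\}$. Digits of both kinds exist by assumption.
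\end{proof}

When one side of a cut is attached by a single edge, we can also cut at the other end of that edge.

\begin{lemma}\label{lem:bridge}
Let $(\bw;X,Y)$ be an essential cut of level $k$, and suppose that $\bw'=\bw+t$ is the only neighbor of $\bw$ in $X$.
\begin{enumerate}
    \item $F\cap(F+t)$ is not a singleton. In particular, $t$ is axial.
    \item If $k\geq 2$, then $(\bw';X\setminus\{\bw'\},Y\cup\{\bw\})$ is an essential cut, and $\{-t\}$ is a side of its configuration.
\end{enumerate}
\end{lemma}
\begin{proof}
The only edge between $X$ and its complement joins $\bw'$ to $\bw$. The two corresponding unions of cells therefore meet in $\vp_\bw(F\cap(F+t))$, and (1) follows from Lemma~\ref{lem:fragile}.

For (2), let $i$ and $j$ be the first digits of $\bw$ and $\bw'$. It suffices to show that $i=j$, since then every block $j'\D^{k-1}$ contained in $X$ is still contained in $X\setminus\{\bw'\}$. Suppose $i\neq j$. The connected set $i\D^{k-1}$ contains $\bw$ but not $\bw'$, so it misses $X$. Hence $X=X_1\D^{k-1}$ for some $X_1\subset\D$. The only edge of $\Gamma_1$ between $X_1$ and its complement joins $j$ to $i$, and $\vp_i(F)\cap\vp_j(F)$ is a singleton by Lemma~\ref{lem:onepair}. So $F$ is fragile, a contradiction.
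\end{proof}

\section{Detecting cut points in seven steps}

Our goal is to show that a finite height is at most $6$.

\subsection{Depths along a longest cut}\label{sec:chain}

Assume that $2\leq h<\infty$, and fix an essential cut of level $h$ at a vertex $i_1\cdots i_h$. For $1\leq k\leq h$, let $c_k$ be the configuration of its level-$k$ truncation, and put $\bu_k=i_{k+1}\cdots i_h$. By Lemma~\ref{lem:concat}, $\bu_k$ separates $c_k$. Together with~\eqref{eq:upper}, this gives
\begin{equation}\label{eq:chain}
    d(c_k)=h-k,\qquad 1\leq k\leq h.
\end{equation}
If $k\geq 2$ and $c_k$ has a side $\{t\}$, we write $c_k^*$ for the configuration of the cut obtained by applying Lemma~\ref{lem:bridge}(2) to that side. It has $\{-t\}$ as a side, and by~\eqref{eq:upper},
\begin{equation}\label{eq:otherend}
    d(c_k^*)\leq h-k.
\end{equation}

\begin{lemma}\label{lem:eight}
If $|\P|=8$, then $h\leq 3$.
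\end{lemma}
\begin{proof}
Here $F$ contains the four corners of $[0,1]^2$. The set $F+t$ contains one of these corners if $t$ is oblique, and two if $t$ is axial. Let $c_k=(A\,|\,B)$. The sets $F+A$ and $F+B$ are disjoint, and by Lemma~\ref{lem:bridge}(1) each contains at least two corners. So each contains exactly two. If these are opposite corners, then $c_k=(\dNE,\dSW\,|\,\dNW,\dSE)$.

Suppose that $F+A$ contains the upper corners and $F+B$ the lower ones. Then, for all $m$,
\[
    E_\dNW^m\cup E_\dNE^m\subset E_A^m\subset E_\dN^m,\qquad E_\dSW^m\cup E_\dSE^m\subset E_B^m\subset E_\dS^m.
\]
So a word separating $(\dN\,|\,\dS)$ separates $c_k$. Conversely, by Lemma~\ref{lem:planar}, a component meeting $E_\dN^m$ and $E_\dS^m$ contains $E_\dNW^m\cup E_\dSW^m$ or $E_\dNE^m\cup E_\dSE^m$, and hence meets both $E_A^m$ and $E_B^m$. Thus $d(c_k)=d(\dN\,|\,\dS)$. In the remaining case we get $d(c_k)=d(\dW\,|\,\dE)$ in the same way. So the $h$ distinct numbers in~\eqref{eq:chain} take at most three values.
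\end{proof}

\begin{lemma}\label{lem:six}
If $|\P|=6$, then $h\leq 6$.
\end{lemma}
\begin{proof}
The set $\P$ consists of the axial directions and one pair of opposite oblique ones. List them in cyclic order as $t_j$, $j\in\Z/6\Z$. Then $t_{j+3}=-t_j$ and $t_{j+1}-t_j\in\P$. Hence consecutive directions never lie on different sides of the configuration of a cut. Put
\[
    \alpha_j=(t_j\,|\,t_{j+2},t_{j+3},t_{j+4}),\qquad \beta_j=\beta_{j+3}=(t_j,t_{j+1}\,|\,t_{j+3},t_{j+4}).
\]

\textbf{Claim}. The word $\bu_k$ separates an extension of $c_k$ of the form $\alpha_j$ or $\beta_j$.

At least two directions are missing from $c_k$, one at each change of side in the cyclic order. So if both sides have at least two elements, $c_k$ is itself some $\beta_j$. Otherwise we may assume that $c_k=(t_0\,|\,B)$ with $B\subset\{t_2,t_3,t_4\}$. Write $m=h-k$ and consider linking with respect to $\bu_k$.

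Suppose that a component $C$ links $t_0$ to $t_3$. By Lemma~\ref{lem:planar} and symmetry, we may assume that $C\supset E_{t_1}^m\cup E_{t_2}^m$. Then $B=\{t_4\}$ and $C$ misses $E_{t_4}^m$, so $\bu_k$ separates $\alpha_4$.

Suppose that $t_0$ is not linked to $t_3$. By Lemma~\ref{lem:planar}, a component linking $t_0$ to $t_2$ contains $E_{t_1}^m$. So if $t_0$ is linked to $t_2$, every direction linked to $t_1$ is linked to $t_0$. The same holds with $t_4,t_5$ in place of $t_2,t_1$. Therefore $\bu_k$ separates $\alpha_0$, $\beta_0$, $\beta_5$ or $\alpha_3$, according as $t_0$ is linked to neither of $t_2,t_4$, to $t_2$ only, to $t_4$ only, or to both. In each case this configuration extends $c_k$, and the claim is proved.

The extension in the claim has depth exactly $h-k$. Suppose that it is $\alpha_j$ and that $k\geq 2$. Then $\{t_j\}$ is a side of $c_k$, so $t_j$ is axial by Lemma~\ref{lem:bridge}. Also $\alpha_{j+3}$ extends $c_k^*$, so~\eqref{eq:otherend} gives
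\[
    h-k=\max\{d(\alpha_j),d(\alpha_{j+3})\}.
\]
There are two such maxima with $t_j$ axial, and three configurations $\beta_j$. Hence the $h-1$ numbers $h-k$, $2\leq k\leq h$, take at most five values.
\end{proof}

\begin{lemma}\label{lem:thin}
If $|\P|=4$ and $F\cap(F+t)$ is a singleton for some $t\in\P$, then $h\leq 6$.
\end{lemma}
\begin{proof}
Write $\P=\{\pm s,\pm t\}$. By Lemma~\ref{lem:bridge}(1), neither $\{t\}$ nor $\{-t\}$ is a side of the configuration of an essential cut.

We first check that $\bu_1$ separates $(s\,|\,{-s})$. This is clear if $s$ and $-s$ lie on different sides of $c_1$. Otherwise one side of $c_1$ is $\{t,-t\}$, and the other contains $s$ or $-s$. By Lemma~\ref{lem:planar}, a component linking $s$ to $-s$ would link both of them to $t$ or to $-t$, which is impossible. Thus $d(s\,|\,{-s})\geq h-1$.

Now let $k\geq 2$. There are three configurations with two directions on each side. If $c_k$ is not one of them, then
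\[
    \{c_k,c_k^*\}=\{(s\,|\,B),\ ({-s}\,|\,B')\}
\]
for some $B,B'$. Both configurations have depth at most $h-k<d(s\,|\,{-s})$, so both $B$ and $B'$ meet $\{t,-t\}$. Neither $t$ nor $-t$ lies in $B\cap B'$, since otherwise a translate of the edge in Lemma~\ref{lem:bridge} would join the two sides of the cut. As $B$ and $B'$ differ from $\{t\}$ and $\{-t\}$, the pair $\{c_k,c_k^*\}$ is one of
\[
    \{(s\,|\,{-s},t),\ ({-s}\,|\,s,{-t})\}\quad\text{and}\quad\{(s\,|\,{-s},{-t}),\ ({-s}\,|\,s,t)\}.
\]
By~\eqref{eq:chain} and~\eqref{eq:otherend}, $h-k$ is the larger of the two depths in the pair. So the numbers $h-k$, $2\leq k\leq h$, again take at most $3+2$ values.
\end{proof}

\begin{proposition}\label{prop:thick}
If $|\P|=4$ and $F\cap(F+t)$ contains at least two points for every $t\in\P$, then $h\leq 6$.
\end{proposition}

This case needs a longer argument, which we postpone to Section~6.

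\subsection{Proof of Theorem~\ref{thm:main}}

If $F$ has a cut point, then $\chi(\Gamma_7)\geq|\D|^6-1$ by Theorem~\ref{thm:alllevels}. If in addition $F$ is non-fragile, then $\chi(\Gamma_7)\geq|\D|^6$ by Lemma~\ref{lem:essential}.

Conversely, assume that $\chi(\Gamma_7)\geq|\D|^6-1$. A fragile GSC has a cut point, so let $F$ be non-fragile. By Lemma~\ref{lem:threshold} we have $h\geq 7$. Lemmas~\ref{lem:eight}--\ref{lem:thin} and Proposition~\ref{prop:thick} cover all possibilities for $\P$, and show that a finite height is at most $6$. Hence $h=\infty$, and $F$ has a cut point. \qed

\section{Proof of Proposition~\ref{prop:thick}}

We keep the notation of Section~\ref{sec:chain}; in particular, $2\leq h<\infty$. Under the hypothesis of the proposition, $\P=\{\dN,\dE,\dS,\dW\}$, so~\eqref{eq:product} applies. It has two consequences.

First, $|E_t|\geq 2$ for all $t\in\P$. Indeed, $E_t=\{i\}$ would give $F\cap(F+t)\subset\vp_i^m(F)$ for all $m$. Second, the four sets $E_t$ are pairwise disjoint. This is clear for opposite directions. If $i\in E_s\cap E_t$ with $s\perp t$, then the digits $i-(N-1)s$ and $i-(N-1)t$ are opposite corners of $Q_1$, and $\P$ would contain an oblique direction.

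By Lemma~\ref{lem:adapted}, every depth is at most $h$ and hence finite. After interchanging the coordinates if necessary, we assume that
\begin{equation}\label{eq:wlog}
    d(\dN\,|\,\dS)\leq d(\dW\,|\,\dE).
\end{equation}

\subsection{Chords}

Place the eight directions at the vertices of a regular octagon inscribed in a circle. A \emph{chord} is a diagonal of the octagon such that each of the two open arcs it determines contains an axial direction. We identify a chord with the configuration formed by the axial directions on these two arcs. With $s,t$ ranging over perpendicular axial directions, the chords are as follows.
\[
\begin{array}{c|cccc}
\text{configuration} & (s\,|\,{-s}) & (s\,|\,{-s},t) & (s\,|\,{-s},t,{-t}) & (s,t\,|\,{-s},{-t})\\ \hline
\text{endpoints} & t,\ -t & s+t,\ -t & s+t,\ s-t & s-t,\ t-s
\end{array}
\]
The directions of $\P$ missing from a chord are exactly its axial endpoints. The two chords in the last column are the \emph{oblique diameters}. Every chord extends some $(s\,|\,{-s})$, so by~\eqref{eq:wlog},
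\begin{equation}\label{eq:top}
    d(\gamma)\leq d(\dW\,|\,\dE)\quad\text{for every chord }\gamma.
\end{equation}
Two chords \emph{cross} if their endpoints are four distinct points that alternate around the circle.

\begin{definition}
A configuration $c$ is \emph{tight} if $d(c)\geq 1$ and some word of length $d(c)$ separates $c$ but separates no proper extension of $c$. Such a word is a \emph{witness} for $c$.
\end{definition}

With respect to a witness for $(A\,|\,B)$, each $t\in\P\setminus(A\cup B)$ is linked both to an element of $A$ and to an element of $B$.

\begin{lemma}\label{lem:tight}
We have $d(\dN,\dS\,|\,\dW,\dE)=0$, and every tight configuration is a chord.
\end{lemma}
\begin{proof}
If a word separates $(\dN,\dS\,|\,\dW,\dE)$, then by Lemma~\ref{lem:planar} no two distinct directions are linked. So the word separates every configuration, including $c_h$. Since $d(c_h)=0$, it is the empty word.

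The other configurations that are not chords are $(s\,|\,t)$ and $(s\,|\,t,{-t})$ with $s\perp t$. Suppose that one of them has a witness of length $m$. Then some component $C$ links $-s$ to $s$. It misses $E_t^m$, so it contains $E_{-t}^m$ by Lemma~\ref{lem:planar}. This rules out $(s\,|\,t,{-t})$. For $(s\,|\,t)$, the direction $-t$ must be linked to $t$. So $C$ meets $E_t^m$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:straight}
Let $i\in\D$ and $r,s\in\P$ be such that $i+s$ and $j=i+r$ belong to $\D$. Let $L$ be the component of $\Gamma_1-\{i\}$ containing $j$. Suppose that
\begin{enumerate}
    \item $j$ is the only neighbor of $i$ in $L$, and every neighbor of $j$ is one of $j\pm r$;
    \item $E_s\subset L$ and $E_{-s}\cap L=\varnothing$.
\end{enumerate}
Then $d(s\,|\,{-s})>d(r\,|\,{-r})$.
\end{lemma}
\begin{proof}
Let $\bv$ be a word of length $q=d(r\,|\,{-r})$ separating $(r\,|\,{-r})$. We show that $j\bv$ separates $(s\,|\,{-s})$.

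A path in $\Gamma_{q+1}$ from $E_s^{q+1}$ to $E_{-s}^{q+1}$ starts in $L\D^q$ and ends outside this set. Its first step out of $L\D^q$ goes from a vertex of $jE_{-r}^q$ to $i\D^q$. From that vertex, follow the path backwards for as long as it stays in $j\D^q$. We stop either at a vertex with a neighbor in $(j+r)\D^q$, or at the initial vertex of the path. In the second case $j\in E_s$, so $j$ lies on the side of $Q_1$ in direction $s$. Since $i+s\in\D$, the digit $i$ does not lie on this side, and hence $r=s$. In both cases we stop in $jE_r^q$, using~\eqref{eq:product} in the second. The portion of the path so obtained joins $jE_r^q$ to $jE_{-r}^q$ inside $j\D^q$, so it contains $j\bv$.
\end{proof}

\subsection{Crossing chords}

Let $\Delta$ be the larger of the depths of the two oblique diameters.

\begin{lemma}\label{lem:cross}
Suppose that two tight chords $\gamma$ and $\gamma'$ cross. Then
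\begin{enumerate}
    \item both $\dN$ and $\dS$ are among their four endpoints;
    \item $d(\gamma),d(\gamma')\in\{1,1+\Delta\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\gamma=(A\,|\,B)$ and $\gamma'=(A'\,|\,B')$. Let $\bu=i\bv\in\D^m$ be a witness for $\gamma$, let $(\bu;X,Y)$ be a cut as in Lemma~\ref{lem:adapted}, and let $(i;X_1,Y_1)$ be its level-$1$ truncation. Then
\begin{equation}\label{eq:inside}
    E_A\subset X_1\cup\{i\},\qquad E_B\subset Y_1\cup\{i\}.
\end{equation}
If $t$ is an axial endpoint of $\gamma$, then $E_t^m$ meets both $X$ and $Y$, because $\bu$ is a witness. Hence
\begin{equation}\label{eq:endpoint}
    E_t\text{ meets both }X_1\cup\{i\}\text{ and }Y_1\cup\{i\}.
\end{equation}
Define $(i';X_1',Y_1')$ in the same way from a witness for $\gamma'$.

Associate $X_1$ and $Y_1$ with the closed arcs of $\gamma$ containing $A$ and $B$ respectively, and do the same for $\gamma'$. For $Z\in\{X_1,Y_1\}$ and $Z'\in\{X_1',Y_1'\}$, let $I(Z,Z')$ be the intersection of the two associated arcs. These are the four closed arcs into which the endpoints of $\gamma$ and $\gamma'$ divide the circle. Each contains two consecutive vertices of the octagon, and hence an axial direction. No direction is an endpoint of both chords. So~\eqref{eq:inside}, \eqref{eq:endpoint} and their analogues for $\gamma'$ give
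\begin{equation}\label{eq:quadrant}
    E_t\cap(Z\cup\{i\})\cap(Z'\cup\{i'\})\neq\varnothing\quad\text{for every axial }t\in I(Z,Z').
\end{equation}

\textbf{Step 1}. \emph{We have $i=i'$.} Otherwise we may assume that $i'\in X_1$ and $i\in X_1'$. The set $Y_1\cup\{i\}$ is connected, avoids $i'$ and meets $X_1'$, so it lies in $X_1'$. It is therefore disjoint from $Y_1'\cup\{i'\}$, contrary to~\eqref{eq:quadrant}.

\textbf{Step 2}. \emph{The four sets $Z\cap Z'$ are non-empty.} Each of them is a union of components of $\Gamma_1-\{i\}$. Suppose that $X_1\cap X_1'=\varnothing$, say, and take an axial $t\in I(X_1,X_1')$. By~\eqref{eq:quadrant}, $i\in E_t$. Since $|E_t|\geq 2$, we cannot have $t\in A\cap A'$. Interchanging the chords if necessary, we may assume that $t$ is an endpoint of $\gamma$ and that $t\in A'$. Then
\begin{equation}\label{eq:allinY}
    \varnothing\neq E_t\setminus\{i\}\subset Y_1\cap X_1'.
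\end{equation}
The arcs $I(X_1,Y_1')$ and $I(Y_1,Y_1')$ do not contain $t$, and $i\notin E_r$ for $r\neq t$. So $X_1\cap Y_1'$ and $Y_1\cap Y_1'$ are non-empty by~\eqref{eq:quadrant}.

As $t$ is an endpoint of $\gamma$, the two directions perpendicular to $t$ can be written as $s\in A$ and $-s\in B$. Each of the three non-empty sets just found contains a neighbor of $i$, and $i+t\notin Q_1$. Hence $i+s$, $i-s$ and $i-t$ all belong to $\D$, and exactly one of them lies in $X_1$. In particular, $X_1$ is a component of $\Gamma_1-\{i\}$.

\emph{Case 1: $j=i+r\in X_1$ with $r=\pm s$.} The point $j+t$ lies outside $Q_1$. The point $j-t$ is not a digit, since it would be adjacent both to $j\in X_1$ and to $i-t\in Y_1$. Also $E_s\subset X_1$ and $E_{-s}\subset Y_1$ by~\eqref{eq:inside}. Lemma~\ref{lem:straight} now gives $d(s\,|\,{-s})>d(s\,|\,{-s})$, which is absurd.

\emph{Case 2: $i-t\in X_1$.} The cut $(i;X_1,Y_1)$ has configuration $({-t}\,|\,s,{-s})$, and $\bv$ separates it by Lemma~\ref{lem:concat}. Since $\bu$ is a witness, there is a path from $E_t^m$ to $E_A^m$ in $\Gamma_m-\{\bu\}$, and this path lies in $X$. By~\eqref{eq:allinY} and~\eqref{eq:product}, it starts in $iE_t^{m-1}$. It ends outside $i\D^{m-1}$ because $i\notin E_A$, and it can leave this block only towards $(i-t)\D^{m-1}$. So some component of $\Gamma_{m-1}-\{\bv\}$ meets both $E_t^{m-1}$ and $E_{-t}^{m-1}$. By Lemma~\ref{lem:planar}, this component links $-t$ to $s$ or to $-s$, a contradiction.

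\textbf{Step 3}. \emph{The structure of $\Gamma_1$ near $i$.} By Step~2, the digit $i$ has four neighbors, one in each set $Z\cap Z'$, and these four sets are the components of $\Gamma_1-\{i\}$. Consequently, no point $i+r+r'$ with $r,r'\in\P$ and $r\perp r'$ is a digit. Thus condition (1) of Lemma~\ref{lem:straight} holds for all four neighbors of $i$. Moreover, $i\notin\partial Q_1$, so $i$ lies in no $E_t$, and
\begin{equation}\label{eq:strict}
    E_A\subset X_1,\quad E_B\subset Y_1,\quad E_{A'}\subset X_1',\quad E_{B'}\subset Y_1'.
\end{equation}

\textbf{Step 4}. \emph{Proof of (1).} Suppose that $\dN$ is not an endpoint; the argument for $\dS$ is the same. Then $\dN$ is an interior point of some arc $I=I(Z,Z')$, and $E_\dN\subset L:=Z\cap Z'$ by~\eqref{eq:strict}.

If $\dS\in I$, then the four endpoints must be $\dNE,\dE,\dSE,\dS$ or $\dNW,\dW,\dSW,\dS$. One of $\gamma,\gamma'$ would then join $\dS$ to $\dE$ or to $\dW$, but these diagonals are not chords. So $\dS\notin I$. This means that $\dN$ and $\dS$ lie on different sides of $\gamma$ or of $\gamma'$, and hence $E_\dS\cap L=\varnothing$ by~\eqref{eq:strict}. Lemma~\ref{lem:straight} gives $d(\dN\,|\,\dS)>d(r\,|\,{-r})$ for some $r\in\P$, contrary to~\eqref{eq:wlog}.

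\textbf{Step 5}. \emph{Proof of (2).} By Step~3, the configuration $c$ of $(i;X_1,Y_1)$ has two directions on each side. It is separated by $\bv$, so $d(c)\geq d(\gamma)-1$. Conversely, if $\bv'$ separates $c$, then $i\bv'$ separates $\gamma$ by Lemma~\ref{lem:concat}(1) and~\eqref{eq:strict}. Thus $d(\gamma)=1+d(c)$.

Now $c$ is either $(\dN,\dS\,|\,\dW,\dE)$, which has depth $0$, or an oblique diameter. An oblique diameter has no proper extension, so it is tight whenever its depth is positive. The two oblique diameters cross and have no axial endpoint. By (1), which is already proved for all crossing tight chords, one of them has depth $0$. Hence $d(c)\in\{0,\Delta\}$. The same reasoning applies to $\gamma'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
For $1\leq k\leq h-1$, let $\gamma_k$ be maximal among the extensions of $c_k$ separated by $\bu_k$. By~\eqref{eq:chain}, $d(\gamma_k)=h-k$. So $\gamma_1,\ldots,\gamma_{h-1}$ are tight and have distinct depths, and by Lemma~\ref{lem:tight} they are distinct chords. A family of pairwise non-crossing diagonals of an octagon has at most five members. So if no two $\gamma_k$ cross, then $h\leq 6$.

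Suppose that $\gamma_k$ and $\gamma_l$ cross. Their depths differ, so $\Delta\geq 1$ by Lemma~\ref{lem:cross}(2). Let $\delta$ be an oblique diameter of depth $\Delta$; it is tight. Let $\rho=(\dW\,|\,\dE)$ be the chord with endpoints $\dN$ and $\dS$.

We claim that $\rho\in\{\gamma_k,\gamma_l\}$. If not, then by Lemma~\ref{lem:cross}(1) one of the two chords ends at $\dN$ and the other at $\dS$. Since they cross, their pairs of endpoints are
\[
    \{\dN,\dSE\},\ \{\dS,\dNE\}\qquad\text{or}\qquad\{\dN,\dSW\},\ \{\dS,\dNW\}.
\]
In both cases $\delta$ crosses one of the two chords. That crossing pair has only one axial endpoint, contrary to Lemma~\ref{lem:cross}(1).

So $\rho$ is tight. As $\rho$ crosses $\delta$, Lemma~\ref{lem:cross}(2) shows that both $\Delta=d(\delta)$ and $d(\rho)$ belong to $\{1,1+\Delta\}$. Hence $\Delta=1$ and $d(\rho)\leq 2$. By~\eqref{eq:top}, $h-1=d(\gamma_1)\leq 2$, and the proof is complete.
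\end{proof}

\section{Sharpness of the constant}

We finish with the construction announced in Theorem~\ref{thm:sharp}. In this section, $[a,b]$ denotes an interval of integers.

\begin{example}\label{exa:sharp}
Let $N\geq 12$ and $\D=\{(2,10)\}\cup R_1\cup\cdots\cup R_6$, where
\begin{align*}
    R_1&=[3,10]\times[10,N-1], & R_2&=[10,N-1]\times[4,10],\\
    R_3&=([8,N-1]\times[1,2])\cup([9,10]\times[1,4]), & R_4&=([3,7]\times[2,3])\cup([5,6]\times[0,3]),\\
    R_5&=[1,3]\times[0,1], & R_6&=[0,1]\times[2,4].
\end{align*}
Figure~\ref{fig:sharp} shows the case $N=12$. We claim that $F=F(N,\D)$ is connected and non-fragile, and has height $6$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.55]
    \foreach \xa/\xb/\ya/\yb in {2/2/10/10,3/10/10/11,10/11/4/10,8/11/1/2,9/10/1/4,3/7/2/3,5/6/0/3,1/3/0/1,0/1/2/4}
        {\fill[blue!25] (\xa,\ya) rectangle (\xb+1,\yb+1);}
    \foreach \xa/\ya/\nn in {3/10/0,10/10/1,10/4/2,8/2/3,7/2/4,3/2/5,3/1/6,1/1/7,1/2/8}
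        {\fill[red!30] (\xa,\ya) rectangle (\xa+1,\ya+1);
         \node at (\xa+0.5,\ya+0.5) {\small $z_{\nn}$};}
    \foreach \xa/\ya in {3/11,5/11,6/11,3/0,5/0,6/0,0/2,0/4,11/2,11/4}
        {\fill (\xa+0.5,\ya+0.5) circle (0.13);}
    \draw[gray!60] (0,0) grid (12,12);
    \draw[thick] (0,0) rectangle (12,12);
\end{tikzpicture}
\caption{The digit set for $N=12$. Dots mark the exits, and $z_0,\ldots,z_8$ are the cut vertices of $\Gamma_1$.}
\label{fig:sharp}
\end{figure}

No corner of $Q_1$ is a digit, so $\P$ contains no oblique direction. For $t=\dN,\dS,\dE,\dW$, the digits $i$ with $i-(N-1)t\in\D$ form the sets
\[
    \{3,5,6\}\times\{N-1\},\quad \{3,5,6\}\times\{0\},\quad \{N-1\}\times\{2,4\},\quad \{0\}\times\{2,4\},
\]
respectively. For each such digit, the fixed point $i/(N-1)$ of $\vp_i$ lies in $F\cap(F+t)$. Hence $\P=\{\dN,\dE,\dS,\dW\}$, and by~\eqref{eq:product} the four sets above are $E_\dN,E_\dS,E_\dE,E_\dW$. Moreover, two level-$1$ cells that meet have at least two common points, so $F$ cannot be fragile.

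The graph $\Gamma_1$ is the subgraph of the square lattice induced on $\D$. Each $R_k$ spans a $2$-connected subgraph. The sets $R_1,R_2$ share the vertex $(10,10)$, and $R_2,R_3$ share the vertex $(10,4)$; there are no other overlaps. The only edges not contained in some $R_k$ are
\[
    \{(8,2),(7,2)\},\quad \{(3,2),(3,1)\},\quad \{(1,1),(1,2)\},\quad \{(2,10),(3,10)\}.
\]
The first three join $R_3$ to $R_4$, $R_4$ to $R_5$, and $R_5$ to $R_6$. The last attaches a leaf to $R_1$. So $\Gamma_1$ is connected, and $F$ is connected by Hata's criterion~\cite{Hat85}.

This description also shows that $\Gamma_1$ has exactly nine cut vertices $z_0,\ldots,z_8$, listed in Table~\ref{tab:sharp}, and that each leaves exactly two components. Let $(z_k;X,Y)$ be the corresponding cut, with $R_1\setminus\{z_k\}\subset X$, and let $e_k$ be its configuration. The second and third columns of the table follow from the facts that $E_\dN\subset R_1$, that $E_\dE$ is divided between $R_2$ and $R_3$, that $E_\dS$ is divided between $R_4$ and $R_5$, and that $E_\dW\subset R_6$.

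\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
$\begin{array}{l|c|c|c|c|c}
\text{cut vertex} & \{t:E_t\subset X\} & \{t:E_t\subset Y\} & e_k & J(e_k) & d(e_k)\\ \hline
z_0=(3,10)  & \dN,\dE,\dS,\dW & \varnothing & (\dN,\dE\,|\,\dW)     & \{3,\ldots,8\} & 5\\
z_1=(10,10) & \dN             & \dE,\dS,\dW & (\dN,\dW\,|\,\dS,\dE) & \varnothing    & 0\\
z_2=(10,4)  & \dN             & \dS,\dW     & (\dN,\dE\,|\,\dS,\dW) & \{3,4\}        & 3\\
z_3=(8,2)   & \dN,\dE         & \dS,\dW     & (\dS,\dE\,|\,\dW)     & \{7,8\}        & 2\\
z_4=(7,2)   & \dN,\dE         & \dS,\dW     & (\dE\,|\,\dN,\dW)     & \varnothing    & 0\\
z_5=(3,2)   & \dN,\dE         & \dW         & (\dN,\dE\,|\,\dS)     & \{3,4\}        & 3\\
z_6=(3,1)   & \dN,\dE         & \dW         & (\dN\,|\,\dS,\dW)     & \{1,2,3,4\}    & 4\\
z_7=(1,1)   & \dN,\dE,\dS     & \dW         & (\dS,\dE\,|\,\dN)     & \{1\}          & 1\\
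z_8=(1,2)   & \dN,\dE,\dS     & \dW         & (\dS\,|\,\dN,\dW)     & \varnothing    & 0
\end{array}$
\medskip
\caption{The cuts of level $1$ and the depths of their configurations.}
\label{tab:sharp}
\end{table}

For a configuration $c=(A\,|\,B)$, let $J(c)$ be the set of those $l$ for which $E_A$ and $E_B$ lie in different components of $\Gamma_1-\{z_l\}$. No $z_l$ is an exit. So by Lemmas~\ref{lem:concat} and~\ref{lem:adapted}, a word $i\bv$ separates $c$ if and only if $i=z_l$ for some $l\in J(c)$ and $\bv$ separates $e_l$. Therefore
\[
    d(c)=0\ \text{ if }J(c)=\varnothing,\qquad d(c)=1+\max_{l\in J(c)}d(e_l)\ \text{ otherwise.}
\]
The sets $J(e_k)$ are read off from the second and third columns of the table. We obtain successively
\begin{gather*}
    d(e_1)=d(e_4)=d(e_8)=0,\qquad d(e_7)=1,\qquad d(e_3)=2,\\
    d(e_2)=d(e_5)=3,\qquad d(e_6)=4,\qquad d(e_0)=5.
\end{gather*}
By~\eqref{eq:height}, $h=6$. Explicitly, $z_0z_6z_2z_3z_7z_1$ is an essential cut vertex of $\Gamma_6$, while $\Gamma_7$ has none. By Lemma~\ref{lem:essential}, $\chi(\Gamma_n)\geq|\D|^{n-1}$ for $2\leq n\leq 6$, and $F$ has no cut points.
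\end{example}

\begin{remark}
For $z_1,\ldots,z_8$, the second and third columns of Table~\ref{tab:sharp} display the five chords with endpoint $\dNW$. They triangulate the octagon, so the count of non-crossing diagonals in the proof of Proposition~\ref{prop:thick} is attained.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ALT21}
S.~Akiyama, B.~Loridant and J.~M. Thuswaldner, \emph{Topology of planar self-affine tiles with collinear digit set}, J. Fractal Geom. \textbf{8} (2021), 53--93.

\bibitem{BR92}
C.~Bandt and T.~Retta, \emph{Topological spaces admitting a unique fractal structure}, Fund. Math. \textbf{141} (1992), 257--268.

\bibitem{DLRWX}
X.-R. Dai, J.~Luo, H.-J. Ruan, Y.~Wang and J.-C. Xiao, \emph{Connectedness and local cut points of generalized Sierpi\'nski carpets}, Asian J. Math. \textbf{27} (2023); arXiv:2111.00889.

\bibitem{Hat85}
M.~Hata, \emph{On the structure of self-similar sets}, Japan J. Appl. Math. \textbf{2} (1985), 381--414.

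\bibitem{LLST16}
B.~Loridant, J.~Luo, T.~Sellami and J.~M. Thuswaldner, \emph{On cut sets of attractors of iterated function systems}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4341--4356.

\bibitem{LR25}
J.~Luo and H.~Rao, \emph{A survey on the topology of fractal squares}, arXiv:2505.00309.

\bibitem{RWX}
H.-J. Ruan, Y.~Wang and J.-C. Xiao, \emph{On the existence of cut points of connected generalized Sierpi\'nski carpets}, Ann. Fenn. Math. \textbf{48} (2023), 229--254; arXiv:2204.07706.

\bibitem{Why58}
G.~T. Whyburn, \emph{Topological characterization of the Sierpi\'nski curve}, Fund. Math. \textbf{45} (1958), 320--324.

\end{thebibliography}

\end{document}
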